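\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{{\bf r}}
\newcommand{\sss}{{\bf s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\begin{center}
{\LARGE\sf\bfseries Tensor hierarchies and Borcherds algebras\\[2mm] beyond the spacetime limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{\sf\bfseries Abstract}
\vskip .2cm

\noindent
The tensor hierarchy of gauged maximal supergravity in $D$ dimensions defines an infinite sequence of representations of $E_{11-D}$. They are known to be contained in the representations at the positive levels of a Borcherds superalgebra. We prove that for $D=6$ and $D=7$ the two sequences are equal at every level. For all $3\leq D\leq 7$ we also prove that a discrepancy at a single level forces the tensor hierarchy to be an exponentially small fraction of the Borcherds superalgebra at high levels. This is what happens for $D=3$ and $D=5$. For $D=4$ we do not decide between the two alternatives.

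\section{Introduction}

When a subgroup of the duality group of maximal supergravity is gauged, covariance of the vector field strength requires two-forms, covariance of their field strength requires three-forms, and so on \cite{dWNS,dWS}. In $D=11-n$ dimensions, the $p$-forms of this tensor hierarchy transform in a representation $\rr_p$ of $\g=E_n$. The recursion that determines $\rr_p$ makes no reference to spacetime, so it defines a representation for every positive integer $p$. We take $3\leq D\leq 7$ throughout.

A second sequence $\sss_p$ comes from the level decomposition of a Borcherds superalgebra containing $\g$ \cite{HJP,HJL}. Its members with $p\leq D$ are also found in $E_{11}$ \cite{RW,BDN}, and those with $p>D$ are needed in superspace \cite{GHP} and in the gauge structure of generalized diffeomorphisms \cite{BCKT}. Unlike the recursion for $\rr_p$, this construction comes with a closed generating function \cite{CP15}.

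Palmkvist \cite{P11} derived the recursion of the tensor hierarchy from the Borcherds algebra. For $4\leq D\leq7$ this gave $\rr_p\subseteq\sss_p$ under a condition on the invariant form at the lower levels, which fails for $D=7$ already at level six. In these dimensions $\rr_p=\sss_p$ for $p\leq D$, and he asked whether the equality holds for all $p$. He later removed the condition by introducing the tensor hierarchy algebra \cite{P13}. He proved that $\rr_p\subseteq\sss_p$ for all $p$, and pointed out that the inclusion can be strict also for $D>3$. Tensor hierarchy algebras have since been constructed in several other ways \cite{BKPPS,CCP,CP19,CP23,LP26}. The difference between the two sequences is an ideal of the positive part of the Borcherds algebra \cite{P13,GHP}. As far as we know, there is no $D$ in our range for which this ideal has been proved to vanish, and its size has not been estimated when it is nonzero.

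We answer the question of \cite{P11} affirmatively in two dimensions, by proving that
\begin{align}
\rr_p=\sss_p\qquad\text{for all } p\geq1,\qquad D=6,7.
\end{align}
We also show that whenever the equality fails at some level, the ratio $\dim\rr_p/\dim\sss_p$ tends to zero exponentially. For $D=3$ and $D=5$ the tensor hierarchy therefore misses almost all of the Borcherds algebra at high levels, although it misses very little at low levels.

Section 2 formulates the problem algebraically. The proofs are in section 3. Sections 3.1 and 3.2 provide the two tools, a cocycle coming from Hodge duality and a free ideal. The main result, Theorem \ref{main}, is proved in section 3.3, and the exponential estimate in section 3.4. Section 4 discusses what remains open.

\section{The tensor hierarchy}

We recall the description of the two sequences given in \cite{P11,P13}. We work over $\C$. All Lie superalgebras are graded by a level whose parity is the parity of the element, and $[x,y]$ denotes the superbracket. We write $w\cdot x$ for the action of an element $w$ of an enveloping algebra, with the usual sign rule on tensor products.

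Set $d=D-2$. Let $V=\rr_1$, with highest weight $\lambda$ and highest weight vector $Q$, and let $R(k\lambda)$ be the irreducible module with highest weight $k\lambda$. The Borcherds superalgebra $B$, called $U_{n+1}$ in \cite{P11}, is obtained by attaching an odd null node to the Dynkin diagram of $\g$. It is simple, with $B_0=\g\oplus\C$, and we orient the grading so that $B_1=V$. Its positive part
\begin{align}
L=\bigoplus_{p\geq1}L_p,\qquad L_p=B_p=\sss_p,
\end{align}
is the free Lie superalgebra on $V$ modulo the ideal generated by $R(2\lambda)\subset S^2V$. In other words, the relations are $[v,v]=0$ for all $v$ in the orbit of $Q$.

An embedding tensor is a linear map $\theta:V\to\g$. The supersymmetry constraint says that $\theta(v)v=0$ for all $v$ in the orbit of $Q$, and we let $\Theta$ be the space of its solutions. It is the dual of $\sss_{D-1}$. The first modules are as follows.
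{\renewcommand{\arraystretch}{1.3}
\begin{align*}
\begin{array}{|c|c|c|c|c|c|}
\hline
D&7&6&5&4&3\\ \hline
\g&\mathfrak{sl}(5)&\mathfrak{so}(10)&E_6&E_7&E_8\\ \hline
L_1&\overline{\bf10}&{\bf16}&\overline{\bf27}&{\bf56}&{\bf248}\\
L_2&{\bf5}&{\bf10}&{\bf27}&{\bf133}&{\bf1}+{\bf3875}\\
L_3&\overline{\bf5}&\overline{\bf16}&{\bf78}&{\bf912}&{\bf248}+{\bf3875}+{\bf147250}\\ \hline
\dim\Theta&15+40&144&351&912&1+3875\\ \hline
\end{array}
\end{align*}}

Because of the constraint, each $\theta\in\Theta$ extends to an odd derivation from $L$ to $\g\oplus L$, given by
\begin{align}
\theta[v,x]=[\theta(v),x]-[v,\theta x],\qquad v\in V. \label{recursion}
\end{align}
In components, (\ref{recursion}) is the recursion formula for the intertwiners $Y$ of the tensor hierarchy. Define
\begin{align}
J_1=0,\qquad J_{p+1}=\{x\in L_{p+1}\mid\theta x\in J_p\text{ for all }\theta\in\Theta\}. \label{Jdef}
\end{align}
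Then $J=\bigoplus J_p$ is a $\g$-invariant ideal of $L$, and the result of \cite{P13} is that $\rr_p=L_p/J_p$. For $4\leq D\leq7$ it is known that $J_p=0$ when $p\leq D$ \cite{P11}.

The tensor hierarchy algebra $T$ is the minimal graded Lie superalgebra with $T_{-1}=\Theta$, $T_0=\g$, $T_1=V$ and $[\theta,v]=\theta(v)$. It is generated by these three subspaces, and its positive part is $T_+=L/J$. Minimality means that no nonzero element at level $\geq2$ commutes with $\Theta$, and no nonzero element at level $\leq-2$ commutes with $V$.

\section{Level decompositions}

Our task is to decide whether $J=0$. In sections 3.1--3.3 we assume that $D=6$ or $D=7$, with the following conventions.

For $D=6$, the module $L_2$ has a basis $P_{\pm1},\ldots,P_{\pm5}$ with weights $\pm\ep_1,\ldots,\pm\ep_5$. The highest weights of $V$ and $L_3$ are $\frac12(1,1,1,1,1)$ and $\frac12(1,1,1,1,-1)$. The lowest weight of $\Theta$ is $-\frac12(3,1,1,1,-1)$.

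For $D=7$, the module $L_2$ has a basis $P_1,\ldots,P_5$ with weights $\ep_1,\ldots,\ep_5$, whose sum is zero, and $L_3$ has the dual basis $\chi^1,\ldots,\chi^5$. The highest weight of $V$ is $-\ep_4-\ep_5$, with Dynkin labels $(0,0,1,0)$. The two components $\Theta_{15}$ and $\Theta_{40}$ of $\Theta$ have lowest weights $2\ep_5$ and $-2\ep_1-\ep_2$. Since $\Hom(L_3,L_2)=S^2L_2\oplus\Lambda^2L_2$ and $J_3=0$, the component $\Theta_{40}$ annihilates $L_3$, and $\Theta_{15}$ acts on it as the space of all symmetric maps $L_3\to L_2$.

\subsection{Duality and a cocycle}

The duality between the levels $a$ and $d-a$ of $T$ is known \cite{P13,BKPPS}. We prove the version that we need, using the induction by which Kac constructs the invariant form on a Kac-Moody algebra \cite[Theorem 2.2]{Kac}.

\begin{lemma}\label{form}
There are non-degenerate $\g$-invariant pairings $\be_a:T_a\times T_{d-a}\to\C$ for all $a\geq2$ such that, for $v\in V$ and $\theta\in\Theta$,
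\begin{align}
\be_{a+1}([x,v],y)&=\be_a(x,[v,y]),&& x\in T_a,\ y\in T_{d-a-1},\label{inv1}\\
\be_a([x,\theta],y)&=\be_{a+1}(x,[\theta,y]),&& x\in T_{a+1},\ y\in T_{d-a}.\label{inv2}
\end{align}
\end{lemma}

\begin{proof}
We first define $\be_2$ and $\be_3$ and check the identities for $a=2$. For $D=7$, set $\be_2(P,\chi)=\be_3(\chi,P)=\chi(P)$. Then (\ref{inv1}) says that $\be_2(P,[v,P'])$ is antisymmetric in $P,P'$, which holds since $V=\Lambda^2L_3$. Likewise (\ref{inv2}) says that $\be_2([\theta,\chi],\chi')$ is symmetric in $\chi,\chi'$, which was noted above.

For $D=6$, let $\be_2$ be the invariant metric. Up to a factor there is only one invariant on $T_2\otimes V\otimes V$, so we can normalize $\be_3$ to satisfy (\ref{inv1}). There is also only one invariant on $T_3\otimes\Theta\otimes T_2$, so it suffices to check (\ref{inv2}) in one instance where it is not $0=0$. Take $x=[P,v]$ and $y=P$. Since $[v,\theta]\in\g$ acts antisymmetrically,
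\begin{align}
\be_2([[P,v],\theta],P)=-\be_2([[P,\theta],v],P)=\be_2(P,[v,[\theta,P]])=\be_3([P,v],[\theta,P]).
\end{align}
If $P$ is not null, the form $\be_2(P,[v,v'])$ on $V$ is non-degenerate. Since $[\theta,P]\neq0$ for some $\theta$, the expression above is nonzero for suitable $v$ and $\theta$.

Now let $a\geq3$, and suppose that $\be_{a-1}$ and $\be_a$ are defined and related by the two identities. For $x\in T_a$ and $y\in T_{d-a}$ we have
\begin{align}
\be_a([[x,v],\theta],y)&=\be_a([x,[v,\theta]],y)-\be_a([[x,\theta],v],y)\nonumber\\
&=\be_a(x,[[v,\theta],y])-\be_a(x,[\theta,[v,y]])=\be_a(x,[v,[\theta,y]]).
\end{align}
Any $X\in T_{a+1}$ and $Y\in T_{d-a-1}$ can be written $X=\sum_i[x_i,v_i]$ and $Y=\sum_j[\theta_j,y_j]$. Hence
\begin{align}
\be_{a+1}(X,Y)=\sum_i\be_a(x_i,[v_i,Y])=\sum_j\be_a([X,\theta_j],y_j)
\end{align}
is independent of both choices, is $\g$-invariant, and satisfies (\ref{inv1}) and (\ref{inv2}). An element in its left kernel commutes with $\Theta$, and an element in its right kernel commutes with $V$. Both are zero, by minimality or, at the levels $0$ and $\pm1$, by inspection.
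\end{proof}

We use the duality to obtain a necessary condition on the lowest level of $J$ that is expressed in $L$ alone. The construction is modelled on the standard Lie bialgebra structure of a Kac-Moody algebra \cite{Drinfeld}. Let $P^m$ be the basis of $L_{d-2}$ dual to $P_m$, so that $P^m=\chi^m$ for $D=7$.

\begin{lemma}\label{cocycle}
There is a linear map $\de$ from the augmentation ideal of $U(L)$ to $L_{\geq3}\otimes L_{\geq d-2}$, which raises the level by $d$ and satisfies $\de(uw)=u\cdot\de(w)$, with the following properties.
\begin{enumerate}
\item[\rm(a)] For $x\in L$, the component of $\de(x)$ in $L\otimes L_{d-2}$ is $\sum_m[x,P_m]\otimes P^m$.
\item[\rm(b)] If $x$ belongs to the lowest nonzero level of $J$, then $\de(x)\in L_{\leq d}\otimes L+L\otimes L_{\leq d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\leq2$, let $e_i\in T_{d-a}$ and $e^i\in T_a$ be dual bases with respect to $\be_{d-a}$, and set $c_a=(-1)^{da}\sum_ie^i\otimes e_i$. Thus $c_2=\sum_mP_m\otimes P^m$. Let $a\leq1$, and let $f_j$, $f^j$ be the corresponding bases for $c_{a+1}$. By (\ref{inv1}),
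\begin{align}
\sum_i[v,e^i]\otimes e_i=\sum_jf^j\otimes[f_j,v]=(-1)^{d-a}\sum_jf^j\otimes[v,f_j].
\end{align}
This says that the action of $v$ on the first factor of $c_a$ cancels its action on the second factor of $c_{a+1}$. The formal sum $c=\sum_{a\leq2}c_a$ therefore satisfies
\begin{align}
v\cdot c=\sum_m[v,P_m]\otimes P^m. \label{vc}
\end{align}
Define $\de$ on the tensor algebra of $V$, in positive degrees, by
\begin{align}
\de(v_1\cdots v_p)=(v_1\cdots v_{p-1})\cdot\sum_m[v_p,P_m]\otimes P^m\ \in\ L\otimes L. \label{deltadef}
\end{align}
By (\ref{vc}), the image of $\de(u)$ in $T\otimes T$ is $u\cdot c$. If $u\in R(2\lambda)$, this image is zero. Since $\de(u)$ then only involves levels up to four, where $L$ and $T$ agree, $\de(u)=0$. Hence $\de$ vanishes on the two-sided ideal generated by $R(2\lambda)$ and descends to $U(L)$.

Part (a) follows by keeping the terms in (\ref{deltadef}) where every $v_i$ acts on the first factor. For (b), let $p$ be the lowest level of $J$ and let $x\in J_p$. Then $x\cdot c=0$, so $\de(x)\in J\otimes L+L\otimes J$. In each component one factor thus has level at least $p$, and the other has level at most $d$.
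\end{proof}

\subsection{The free ideal}

Let $N=L_{\geq3}$, with lower central series $N^1=N$ and $N^{k+1}=[N,N^k]$, and set $H=N/N^2$. This is a module over $\g$ and $L/N$. In particular it is a module over the polynomial ring $S=\mathrm{Sym}\,L_2$, and we write $Ph=[P,h]$. Let $\chi$ be the highest weight vector of $L_3$, so that $\chi=\chi^5$ for $D=7$, and let $F=[P_1,P_2]$.

The freeness of $N$ and the description of its generators are known. For $D=6$ they are due to Movshev and Schwarz \cite{MS1,MS2}, and for $D=7$ we refer to \cite{GKR,Ced,CJPS}. We recall the derivation since we need the $S$-module structure.

\begin{lemma}\label{free}
The Lie superalgebra $N$ is free. The $\g$-modules $H_{3+2i}$ and $H_{4+2i}$ are irreducible, with highest weight vectors $P_1^i\chi$ and $P_1^iF$. Every nonzero $P\in L_2$ acts injectively on $H$. For $D=7$ we have $P_1^i\chi^4\notin P_5H$ for all $i\geq0$.
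\end{lemma}

\begin{proof}
Let $A$ be the homogeneous coordinate ring of the orbit of $Q$. By \cite{GKR}, the cohomology $H^i(L_{\geq2})$ at level $j$ is the space of syzygies of $A$ of order $j-i$ and degree $j$.

For $D=7$ the orbit is the cone over the Grassmannian $\mathrm{Gr}(2,5)$, whose minimal resolution has ranks $1,5,5,1$ in degrees $0,2,3,5$. So $L_{\geq2}$ has homological dimension two and is generated by $L_2$ and $L_3$ with one invariant relation at level five, which must be $\sum_m[P_m,\chi^m]=0$.

For $D=6$ the orbit consists of the pure spinors, and the ranks are $1,10,16,16,10,1$ in degrees $0,2,3,5,6,8$. Here $L_{\geq2}$ has homological dimension three and is generated by $L_2$ and $L_3$. The relations, at levels five and six, are the field equations of ten-dimensional super-Yang-Mills theory, with $L_2$ as the covariant derivatives and $L_3$ as the gaugino. The one syzygy among them, at level eight, is the Noether identity \cite{MS1,MS2}.

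The homology of $N$ is computed by tensoring the minimal free resolution of $\C$ over $U(L_{\geq2})$ with $U(L_{\geq2}/N)=S$. The resulting complex splits into odd and even levels. For $D=7$ the two parts are
\begin{align}
0\to S\xrightarrow{\ \sum P_m\otimes\chi^m\ }S\otimes L_3\to0,\qquad\qquad 0\to S\otimes L_2\to S, \label{cx7}
\end{align}
and for $D=6$ they are the Dirac and Maxwell complexes
\begin{align}
0\to S\otimes V\xrightarrow{\ \gamma^mP_m\ }S\otimes L_3\to0,\qquad
0\to S\to S\otimes L_2\xrightarrow{\ M\ }S\otimes L_2\to S,
\end{align}
where $M_m{}^n=P^2\de_m{}^n-P_mP^n$. The terms in homological degree one are $S\otimes L_3$ and the rightmost $S\otimes L_2$. The Dirac operator is injective, and the kernel of $M$ consists of the multiples of the vector $(P_m)$, which is the image of $S$. So in both cases the second homology vanishes, and $N$ is free.

The first homology is $H$. Taking the alternating sum of characters at each level leaves one irreducible module with the stated highest weight. The complexes also show that $H$ is generated over $S$ by $H_3$ and $H_4$. The multiplication $L_2\otimes H_\ell\to H_{\ell+2}$ is therefore the Cartan product. By the Borel-Weil theorem this is a multiplication of sections over an irreducible variety, so it has no zero divisors. The last assertion follows from (\ref{cx7}) by setting $P_1=1$ and $P_2=\cdots=P_5=0$.
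\end{proof}

It follows that $G=\bigoplus_kG_k$, where $G_k=N^k/N^{k+1}$, is the free Lie superalgebra on $H$. We regard $G_k$ as a subspace of $H^{\otimes k}$, and refer to the elements of a basis $h_i$ of $H$ as {\it letters}. Each letter is chosen to have a definite level and weight. Any $u\in G_k$ can be sorted by its last letter, and for a derivation $\partial$ the Leibniz rule gives
\begin{align}
u=\sum_iw_ih_i,\qquad\qquad\partial u=\sum_i(-1)^{|\partial||w_i|}\,w_i\cdot\partial h_i, \label{fox}
\end{align}
where $w_i\in H^{\otimes(k-1)}$ acts by iterated brackets. We will also use that $w$ can be recovered from $w\cdot a$ if the letter $a$ does not occur in $w$, since the words in $w\cdot a$ that end in $a$ add up to $wa$.

We filter $N\otimes L_{\geq d-2}$ by the subspaces $\sum_{i+j=k}N^i\otimes N^j$, where for $D=6$ we allow $j=0$ with $N^0=L_{\geq2}$. The associated graded space is $G\otimes(L_2\ltimes G)$ for $D=6$ and $G\otimes G$ for $D=7$. Acting with $N$ raises the filtration degree by one. Hence $\de$ induces a map $\de_0$ from $G_k$ to the part of degree $k$ for $D=6$, and of degree $k+1$ for $D=7$, given by
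\begin{align}
\de_0(u)=\sum_iw_i\cdot\de_0(h_i). \label{d0}
\end{align}
By Lemma \ref{cocycle}(a), for $h\in H_\ell$ we have
\begin{align}
\de_0(h)&=-\sum_mP_mh\otimes P^m&&(D=6),\label{d06}\\
\de_0(h)&\in-\sum_mP_mh\otimes\chi^m+H_{\leq\ell+1}\otimes H&&(D=7).\label{d07}
\end{align}

\subsection{Six and seven dimensions}

For $D=7$ we need one more lemma. Set $y=\chi^1$. For $u\in G_k$, define $\sigma(u)\in H$ by requiring that the words in $u$ whose first $k-1$ letters all equal $y$ add up to $y^{k-1}\sigma(u)$.

\begin{lemma}\label{leading}
Let $D=7$. Let $u\in G_k$ be a highest weight vector at level $p$, and let $\ell$ be the largest level of a letter occurring in $u$. Suppose that
\begin{align}
\de_0(u)\in G_k\otimes H+H_{\leq\ell+1}\otimes G_k. \label{hyp}
\end{align}
Then for some $j\geq0$, and up to a nonzero factor, one of the following holds:
\begin{enumerate}
\item[\rm(i)] $u$ has Dynkin labels $(j,0,0,1)$ and $\sigma(u)=P_1^{\,j+k-1}\chi^5$;
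\item[\rm(ii)] $u$ has Dynkin labels $(j,1,0,0)$ and $\sigma(u)=P_1^{\,j+k-1}F$.
\end{enumerate}
In both cases $p\geq5k-2$.
\end{lemma}

\begin{proof}
Write $u=\sum_iw_ih_i$. Applying (\ref{fox}) to the derivation that counts the letters of level $\ell$, we see that $w_i\neq0$ for some $h_i\in H_\ell$.

Consider the terms in $\de_0(u)$ whose first tensor factor contains a letter of level $\ell+2$. By (\ref{d0}) and (\ref{d07}) they add up to $-\sum w_i\cdot(P_mh_i\otimes\chi^m)$, summed over all $m$ and all $h_i\in H_\ell$. By (\ref{hyp}) this sum lies in $G_k\otimes H$. It thus equals the part in which all letters of $w_i$ act on the first factor:
\begin{align}
\sum w_i\cdot(P_mh_i\otimes\chi^m)=\sum(w_i\cdot P_mh_i)\otimes\chi^m. \label{top}
\end{align}
Order the weights by a generic linear function that is positive on the positive roots. Let $\nu$ be the highest weight of a letter $h_i\in H_\ell$ with $w_i\neq0$. In (\ref{top}), the letter of level $\ell+2$ has weight $\nu+\ep_1$ only if $m=1$ and $h_i$ has weight $\nu$. The elements $P_1h_i$ are linearly independent by Lemma \ref{free}. So for each $h_i\in H_\ell$ of weight $\nu$, with $a=P_1h_i$, we get
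\begin{align}
w_i\cdot(a\otimes y)=(w_i\cdot a)\otimes y.
\end{align}
Taking the bracket of the two factors gives $(w_iy)\cdot a=\pm(yw_i)\cdot a$. The letter $a$ occurs neither in $w_i$ nor in $y$, so $w_iy=\pm yw_i$. In a free associative algebra this forces $w_i$ to be a multiple of $y^{k-1}$.

The words in $u$ whose last letter has level $\ell$ and weight $\nu$ therefore add up to $y^{k-1}h$ for some nonzero $h$. It follows that $u$ has level $3(k-1)+\ell$ and weight $\nu-(k-1)\ep_1$, and that $\sigma(u)=h$.

Let $e_\alpha$ be a positive root vector. By the choice of $\nu$, the words in $e_\alpha u$ whose last letter has level $\ell$ and weight $\nu+\alpha$ add up to $y^{k-1}e_\alpha h$. Since $e_\alpha u=0$, the element $h$ is a highest weight vector. By Lemma \ref{free} it is a multiple of $P_1^i\chi^5$ or $P_1^iF$. The Dynkin labels of $u$ are then $(j,0,0,1)$ or $(j,1,0,0)$ with $j=i-k+1$, and $j\geq0$ by dominance. Finally, $p\geq3(k-1)+3+2i\geq5k-2$.
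\end{proof}

We can now compare the two sequences at all levels. The idea is that the cocycle forces the leading term of a lowest element of $J$ to be annihilated by $Q$, and that this is incompatible with the action of $\Theta$.

\begin{theorem}\label{main}
For $D=6$ and $D=7$ we have $\rr_p=\sss_p$ for all $p\geq1$.
\end{theorem}

\begin{proof}
Suppose that $J\neq0$. Let $p$ be its lowest level and let $x\in J_p$ be a highest weight vector. Then $p>D$, so $x\in N$. Let $k$ be the largest integer such that $x\in N^k$, and let $u\in G_k$ be the class of $x$. It is a highest weight vector, whose weight we call $\mu$. Set $z=[Q,x]$. Since $\Theta$ annihilates $x$, the recursion (\ref{recursion}) gives
\begin{align}
\theta z=[\theta(Q),x]\qquad\text{for all }\theta\in\Theta. \label{key}
\end{align}
We will use (\ref{key}) when $\theta$ is a lowest weight vector. Such a $\theta$ commutes with the lowering operators, which generate $V$ from $Q$, so $\theta(Q)\neq0$. We also recall that a root vector for a negative root $-\alpha$ can annihilate $u$ only if $(\mu,\alpha)=0$.

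\medskip\noindent
{\it The case $D=6$.} We first show that $k=1$. By (\ref{d0}) and (\ref{d06}), in every term of the $G\otimes G$ component of $\de_0(u)$, both factors contain a letter from $L_2H$. Such letters have level at least five. Since $d=4$, this component vanishes by Lemma \ref{cocycle}(b). The remaining component is given by Lemma \ref{cocycle}(a), so
\begin{align}
\sum_{i,m}w_i\cdot(P_mh_i\otimes P^m)=\sum_m[P_m,u]\otimes P^m.
\end{align}
We take the bracket of the two factors and use (\ref{fox}). With $P_m^{(a)}$ denoting the action of $P_m$ on factor number $a$ of $H^{\otimes k}$, the result is
\begin{align}
\sum_{a}\sum_mP_m^{(a)}P^{m(a)}u=\sum_{a,b}\sum_mP_m^{(a)}P^{m(b)}u,
\qquad\text{that is,}\qquad
\sum_{a<b}\sum_mP_m^{(a)}P^{m(b)}u=0. \label{wave}
\end{align}
Suppose that $k\geq2$. Let $u'$ be the nonzero component of $u$ in $H_{\ell_1}\otimes\cdots\otimes H_{\ell_k}$ for which $(\ell_1,\ldots,\ell_k)$ is lexicographically largest. The component of (\ref{wave}) at levels $(\ell_1+2,\ell_2+2,\ell_3,\ldots,\ell_k)$ is $\sum_mP_m^{(1)}P^{m(2)}u'=0$. Let $u''$ be the nonzero part of $u'$ where the weight of the first letter has the largest first coordinate. Then $P_1^{(1)}P_{-1}^{(2)}u''=0$, which contradicts the injectivity in Lemma \ref{free}.

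Thus $k=1$, and $u$ is a multiple of $P_1^i\chi$ or $P_1^iF$. The class of $z$ in $H_{p+1}$ is annihilated by the raising operators. Its weight $\mu+\lambda$ is not the highest weight of the irreducible module $H_{p+1}$, so $z\in N^2$.

Let $\theta$ be the lowest weight vector of $\Theta$. Then $t=\theta(Q)$ is a root vector for $\ep_5-\ep_1$. Comparing first coordinates of weights, we see that $\theta L_3\subseteq\C P_{-1}$. Hence $\theta N^2\subseteq[P_{-1},N]+N^2$, and (\ref{key}) gives $tu\in P_{-1}H_{p-2}$. The weight of $tu$ has first coordinate $\mu_1-1$, whereas all weights of $P_{-1}H_{p-2}$ have first coordinate at most $\mu_1-2$. So $tu=0$. This is impossible, since $(\mu,\ep_1-\ep_5)=i+1$.

\medskip\noindent
{\it The case $D=7$.} We first show that $u$ contains a letter of level at least four. Otherwise $p=3k$ with $k\geq2$, and $x$ is a Lie polynomial in $L_3$. Write $x=\sum_I\chi^IX_I$, where $\chi^I$ runs over the words of length $k-2$ in $\chi^1,\ldots,\chi^5$ and $X_I\in L_3\otimes L_3$. Let $\theta\in\Theta_{15}$ act on $L_3$ as the symmetric map $Y$. By (\ref{fox}), the class of $\theta x$ in $G_{k-1}$ is
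\begin{align}
\pm\sum_I\chi^I\cdot b\big((1\otimes Y)X_I\big),
\end{align}
where $b:L_3\otimes L_2\to H_5$ is the bracket. By (\ref{cx7}), the kernel of $b$ is spanned by the identity matrix. Since $\theta x=0$, each matrix $(1\otimes Y)X_I$ is a multiple of the identity. If $Y$ has rank one, this multiple is zero. As $Y$ varies we get $X_I=0$ for all $I$, contradicting $x\neq0$.

Since $d=5$ and $N^2$ starts at level six, Lemma \ref{cocycle}(b) gives
\begin{align}
\de_0(u)\in G_k\otimes H+H_{\leq5}\otimes G_k. \label{du}
\end{align}
So Lemma \ref{leading} applies to $u$, and in particular $p\geq5k-2$.

Next we show that $z\in N^{k+1}$. Suppose instead that its class $\bar z\in G_k$ is nonzero. It is then a highest weight vector of weight $\mu+\lambda$. We have $\de(z)=Q\cdot\de(x)\pm x\cdot\de(Q)$, where the last term has filtration degree at least $k+2$. Therefore (\ref{du}) gives
\begin{align}
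\de_0(\bar z)=Q\cdot\de_0(u)\in G_k\otimes H+H_{\leq6}\otimes G_k.
\end{align}
If $k\geq2$, then the level of $\bar z$ is at least $5k-1>4k$, so $\bar z$ contains a letter of level at least five and satisfies (\ref{hyp}). If $k=1$, then (\ref{hyp}) holds trivially. Lemma \ref{leading} now says that the third Dynkin label of $\bar z$ is zero. But the third label of $\mu+\lambda$ is one. Hence $z\in N^{k+1}$.

Let $\theta$ be the lowest weight vector of $\Theta_{40}$, so that $\theta(Q)$ is a root vector for $\ep_3-\ep_1$. Since $\theta L_3=0$, the derivation $\theta$ preserves $N$, and thus also $N^{k+1}$. By (\ref{key}) we get $\theta(Q)u=0$, so the first two Dynkin labels of $u$ vanish. By Lemma \ref{leading} we may then normalize $u$ so that
\begin{align}
\sigma(u)=P_1^{\,k-1}\chi^5. \label{sigma}
\end{align}

Finally let $\theta$ be the lowest weight vector of $\Theta_{15}$. Then $\theta L_3=\C P_5$, and $t=\theta(Q)$ is a root vector for $\ep_5-\ep_4$. Modulo $N^{k+1}$, this $\theta$ acts on a bracket of $k+1$ letters by turning one of them into a multiple of $P_5$, which then acts on one of the other $k$. By (\ref{key}), $tu$ is therefore a sum of words, each with a factor in $P_5H$. Since $P_5H$ starts at level five, this gives $\sigma(tu)\in P_5H$. On the other hand, $tH$ has no component along $y$, because $tL_3=\C\chi^4$. So $\sigma(tu)=t\sigma(u)$, which by (\ref{sigma}) is a nonzero multiple of $P_1^{\,k-1}\chi^4$. This contradicts the last assertion of Lemma \ref{free}.
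\end{proof}

For every $D$, the algebra $U(L)$ is the Koszul dual of the coordinate ring $A$, which is a Koszul algebra \cite{Bez}. This gives the generating function \cite{CP15}
\begin{align}
\prod_{p\geq1}\ \prod_{\nu}\,(1-e^\nu t^p)^{(-1)^p}=\sum_{k\geq0}\mathrm{ch}\,R(k\lambda)\,t^k, \label{partition}
\end{align}
where $\nu$ runs over the weights of $\sss_p$ with multiplicities. Together with Lemma \ref{form}, the theorem thus determines the tensor hierarchy algebra at all levels, positive and negative.

\begin{cor}
For $D=6$ and $D=7$, the representations $\rr_p$ are determined by {\rm(\ref{partition})}, and $T_p=\sss_p$ and $T_{-p}=\bar\sss_{p+d}$ for all $p\geq1$.
\end{cor}

\subsection{Lower dimensions}

We now allow any $3\leq D\leq7$ and study what happens if $J\neq0$. We write $X(t)=\sum_p\dim X_p\,t^p$ for the Hilbert series of a graded space $X$. By (\ref{partition}) and the Poincar\'e-Birkhoff-Witt theorem, $U(L)(t)=1/A(-t)$. We need to know that the first pole of this function is simple, which follows from a standard argument for real roots (compare \cite{Brenti}).

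\begin{lemma}\label{hilbert}
There are distinct positive numbers $\rho_1>\cdots>\rho_s$, with $\rho_1>1$, and a positive integer $m$ such that
\begin{align}
A(t)=(1-t)^{-m}\prod_{i=1}^s(1+\rho_it).
\end{align}
Moreover, $\dim\sss_p\sim\rho_1^{\,p}/p$ as $p\to\infty$.
\end{lemma}

\begin{proof}
By the Weyl dimension formula, $\dim R(k\lambda)=\prod_\alpha(1+k/a_\alpha)$. Here $\alpha$ runs over the roots with $(\lambda,\alpha)>0$, and $a_\alpha$ is the height of $\alpha$ divided by $(\lambda,\alpha)$. Set $\iota=5,8,12,18,29$ for $D=7,6,5,4,3$. The heights of the roots with $(\lambda,\alpha)=1$ take exactly the values $1,\ldots,\iota-1$. The only other root that occurs is the highest root of $E_8$, with $a_\alpha=29/2$. Separating one factor for each of the values $1,\ldots,\iota-1$, we get
\begin{align}
A(t)=\prod_{i=1}^s\Big(1+\frac t{a_i}\frac{\mathrm d}{\mathrm dt}\Big)(1-t)^{-\iota},\qquad0<a_i<\iota,
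\end{align}
with $s=2,3,5,10,29$.

Suppose that the first $j$ operators give $f(t)=g(t)(1-t)^{-\iota-j}$, where $g$ has degree $j$ and $j$ distinct negative roots. If $0<a<\iota$, then $(-t)^af(t)$ vanishes at these roots, at $0$ and at $-\infty$. By Rolle's theorem, $f+tf'/a$ has $j+1$ distinct negative zeros, and its numerator has degree at most $j+1$. The product formula follows by induction, with $m=\iota+s$. We have $\rho_1>1$, since $\sum_i\rho_i=\dim V-m=3,5,10,28,190$ exceeds $s$.

Taking the logarithm of (\ref{partition}) and applying M\"obius inversion gives, for $p\geq2$,
\begin{align}
\dim\sss_p=\frac1p\sum_{q|p}(-1)^{p+q}\,\text{m\"ob}(p/q)\sum_{i=1}^s\rho_i^{\,q}, \label{dim}
\end{align}
where $\text{m\"ob}$ is the M\"obius function. This implies the asymptotic formula.
\end{proof}

The next lemma shows that a nonzero ideal of $L$ is large. It is in the spirit of the results on brackets of imaginary root vectors in \cite[Corollary 9.12]{Kac} and \cite{Marquis}.

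\begin{lemma}\label{centralizer}
Let $x\in L_p$ be a nonzero weight vector, where $p$ is even. Then the kernel of $\ad x$ on $L$ is finite-dimensional.
\end{lemma}

\begin{proof}
For $q\neq0$, every weight $\nu$ of $B_q$ satisfies $|\nu|\leq|q||\lambda|$. For the weight $\mu$ of $x$ the inequality is strict. Indeed, in case of equality $x$ would be an iterated bracket of a single extremal weight vector $v\in V$, but $[v,v]=0$.

The invariant form on $B$ is non-degenerate, and the inner product of the roots $(p,\mu)$ and $(q,\nu)$ is $(\mu,\nu)-pq|\lambda|^2$ (this is the triple product formula in section 3.2 of \cite{P11}). The root of $x$ thus has negative norm, and $x$ belongs to an $\mathfrak{sl}(2)$-triple $(x,h,x')$ with $x'\in B_{-p}$. The eigenvalue of $h$ on the root $(q,\nu)$ is
\begin{align}
2\,\frac{pq|\lambda|^2-(\mu,\nu)}{p^2|\lambda|^2-|\mu|^2}.
\end{align}
There is a constant $C>0$ such that this is at least $Cq$ for $q>0$, and at most $Cq$ for $q<0$. So the sum $Z$ of the eigenspaces of $h$ in $B$ with eigenvalues in $[0,2)$ is finite-dimensional.

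The kernel in question is the direct sum of its $h$-eigenspaces $K_e$, where $e>0$. Set $j=\lfloor e/2\rfloor$. Then $(\ad x')^j$ maps $K_e$ into $Z$. It is injective, since $(\ad x)^j(\ad x')^j$ acts on $K_e$ as the nonzero number $j!\,e(e-1)\cdots(e-j+1)$. The Casimir operator of the triple has eigenvalue $e(e+2)$ on the image, so the images for different $e$ are linearly independent. Hence the dimension of the kernel is at most $\dim Z$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $3\leq D\leq7$. Either $\rr_p=\sss_p$ for all $p$, or there is a constant $\kappa<1$ such that
\begin{align}
\dim\rr_p\leq\kappa^p\dim\sss_p
\end{align}
for all sufficiently large $p$. The second alternative holds for $D=3$ and $D=5$.
\end{theorem}

\begin{proof}
Suppose that $J_p\neq0$. Then $[V,J_p]\neq0$, since otherwise $J_p$ would generate a proper ideal of $B$, contained in the levels $\leq p$. So we may assume that $p$ is even. By Lemma \ref{centralizer}, we have $\dim J_{p+q}\geq\dim L_q$ for all large $q$. Set $\rho=\rho_1$. By Lemma \ref{hilbert}, the series $J(t)$ diverges at $t=1/\rho$ at least as fast as the harmonic series. Hence $U(J)(t)\to\infty$ as $t$ increases to $1/\rho$.

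By the Poincar\'e-Birkhoff-Witt theorem, $U(L)(t)=U(J)(t)\,U(T_+)(t)$. The left hand side has a simple pole at $1/\rho$, so
\begin{align}
(1-\rho t)\,U(T_+)(t)\to0\qquad\text{as }t\to1/\rho.
\end{align}
The dimensions $n_q=\dim U(T_+)_q$ must therefore satisfy $n_q<\rho^q$ for at least one $q\geq1$. Since $U(T_+)$ is generated at level one, we have $n_{q+q'}\leq n_qn_{q'}$. It follows that $n_q=O(\tau^q)$ for some $\tau<\rho$. Since $\dim\rr_q\leq n_q$ and $\dim\sss_q\sim\rho^q/q$, any $\kappa$ with $\tau/\rho<\kappa<1$ will do.

For $D=3$, the singlet in $L_2$ belongs to $J$ \cite{P11}. For $D=5$, we check that $J_6$ contains a singlet. We claim no novelty for this low-level fact, since discrepancies for $D>3$ were pointed out in \cite{P13}. Here
\begin{align}
A(t)=\frac{1+10t+28t^2+28t^3+10t^4+t^5}{(1-t)^{17}}.
\end{align}
By Newton's identities, $\sum_i\rho_i^{\,q}=10,44,244,53708$ for $q=1,2,3,6$. Then (\ref{dim}) gives $\dim\sss_6=(53708+244-44-10)/6=8983$. We have $\sss_5={\bf27}+{\bf1728}$ \cite{P11}, and $\sss_6$ is a quotient of \cite{Slansky}
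\begin{align}
\sss_1\otimes\sss_5={\bf1}+2\cdot{\bf78}+2\cdot{\bf650}+{\bf2430}+{\bf2925}+{\bf5824}+{\bf34749}.
\end{align}
Suppose that $\sss_6$ does not contain the singlet. Its dimension is odd, so it contains ${\bf2925}$. To reach $8983$ it must also contain ${\bf5824}$. This leaves $234$ dimensions, which the remaining modules cannot supply. So $L_6$ contains a singlet $x$. The map $\theta\mapsto\theta x$ is a $\g$-homomorphism from the irreducible module $\Theta$ of dimension $351$ to $\sss_5$. It is therefore zero, and $x\in J_6$.
\end{proof}

\section{Conclusion}

We have compared the tensor hierarchy with the level decomposition of the Borcherds algebra for arbitrarily large form degree. For $D=6$ and $D=7$ the inclusion $\rr_p\subseteq\sss_p$ of \cite{P11,P13} is an equality at every level. The single Serre relation at level two thus generates all relations in the tensor hierarchy. By the comparison with Kac-Moody algebras in \cite{P11}, each $\rr_p$ is then also the $p$-form representation in $E_r$ for sufficiently large $r$. The dimensions are given by (\ref{dim}), with $\rho_i=(3\pm\sqrt5)/2$ for $D=7$ and $\rho_i=1,\,2\pm\sqrt3$ for $D=6$.

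For $D=3$ and $D=5$, the missing singlets are not isolated exceptions. One missing representation lowers the exponential growth rate of the hierarchy, so in these dimensions the generating function (\ref{partition}) does not describe $\rr_p$ even asymptotically. We have not determined whether the singlet generates the whole ideal $J$.

For $D=4$, Theorem \ref{dichotomy} leaves only two possibilities, but we have not been able to decide between them. The proof of Theorem \ref{main} relies on the freeness of $L_{\geq3}$ and on the irreducibility of its generators at each level, and we have no substitute for these facts in the case of $E_7$. This is the only value of $D$ for which the question raised in \cite{P11} remains open.

\begin{thebibliography}{99}
\small

\bibitem{dWNS} B.~de Wit, H.~Nicolai and H.~Samtleben, {\it Gauged supergravities, tensor hierarchies, and M-theory}, JHEP {\bf02} (2008) 044, arXiv:0801.1294.

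\bibitem{dWS} B.~de Wit and H.~Samtleben, {\it The end of the $p$-form hierarchy}, JHEP {\bf08} (2008) 015, arXiv:0805.4767.

\bibitem{HJP} P.~Henry-Labord\`ere, B.~Julia and L.~Paulot, {\it Borcherds symmetries in M-theory}, JHEP {\bf04} (2002) 049, hep-th/0203070.

\bibitem{HJL} M.~Henneaux, B.~L.~Julia and J.~Levie, {\it $E_{11}$, Borcherds algebras and maximal supergravity}, JHEP {\bf04} (2012) 078, arXiv:1007.5241.

\bibitem{RW} F.~Riccioni and P.~West, {\it The $E_{11}$ origin of all maximal supergravities}, JHEP {\bf07} (2007) 063, arXiv:0705.0752.

\bibitem{BDN} E.~A.~Bergshoeff, I.~De Baetselier and T.~A.~Nutma, {\it $E_{11}$ and the embedding tensor}, JHEP {\bf09} (2007) 047, arXiv:0705.1304.

\bibitem{GHP} J.~Greitz, P.~Howe and J.~Palmkvist, {\it The tensor hierarchy simplified}, arXiv:1308.4972.

\bibitem{BCKT} D.~S.~Berman, M.~Cederwall, A.~Kleinschmidt and D.~C.~Thompson, {\it The gauge structure of generalised diffeomorphisms}, JHEP {\bf01} (2013) 064, arXiv:1208.5884.

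\bibitem{CP15} M.~Cederwall and J.~Palmkvist, {\it Superalgebras, constraints and partition functions}, arXiv:1503.06215.

\bibitem{P11} J.~Palmkvist, {\it Tensor hierarchies, Borcherds algebras and $E_{11}$}, JHEP {\bf02} (2012) 066, arXiv:1110.4892.

\bibitem{P13} J.~Palmkvist, {\it The tensor hierarchy algebra}, J. Math. Phys. {\bf55} (2014) 011701, arXiv:1305.0018.

\bibitem{BKPPS} G.~Bossard, A.~Kleinschmidt, J.~Palmkvist, C.~N.~Pope and E.~Sezgin, {\it Beyond $E_{11}$}, arXiv:1703.01305.

\bibitem{CCP} L.~Carbone, M.~Cederwall and J.~Palmkvist, {\it Generators and relations for Lie superalgebras of Cartan type}, arXiv:1802.05767.

\bibitem{CP19} M.~Cederwall and J.~Palmkvist, {\it Tensor hierarchy algebras and extended geometry I: Construction of the algebra}, arXiv:1908.08695.

\bibitem{CP23} M.~Cederwall and J.~Palmkvist, {\it Cartanification of contragredient Lie superalgebras}, arXiv:2309.14423.

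\bibitem{LP26} S.~Lavau and J.~Palmkvist, {\it Graded Lie superalgebras from embedding tensors}, arXiv:2601.23113.

\bibitem{Kac} V.~G.~Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Drinfeld} V.~G.~Drinfeld, {\it Quantum groups}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), 798--820.

\bibitem{MS1} M.~Movshev and A.~Schwarz, {\it On maximally supersymmetric Yang-Mills theories}, hep-th/0311132.

\bibitem{MS2} M.~Movshev and A.~Schwarz, {\it Algebraic structure of Yang-Mills theory}, hep-th/0404183.

\bibitem{GKR} A.~L.~Gorodentsev, A.~S.~Khoroshkin and A.~N.~Rudakov, {\it On syzygies of highest weight orbits}, math/0602316.

\bibitem{Ced} M.~Cederwall, {\it SL(5) supersymmetry}, arXiv:2107.09037.

\bibitem{CJPS} M.~Cederwall, S.~Jonsson, J.~Palmkvist and I.~Saberi, {\it Canonical supermultiplets and their Koszul duals}, arXiv:2304.01258.

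\bibitem{Bez} R.~Bezrukavnikov, {\it Koszul property and Frobenius splitting of Schubert varieties}, alg-geom/9502021.

\bibitem{Brenti} F.~Brenti, {\it Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. {\bf81} (1989), no. 413.

\bibitem{Marquis} T.~Marquis, {\it On the structure of Kac-Moody algebras}, Canad. J. Math. {\bf73} (2021) 1124--1152.

\bibitem{Slansky} R.~Slansky, {\it Group theory for unified model building}, Phys. Rept. {\bf79} (1981) 1--128.

\end{thebibliography}

\end{document}
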